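\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,a4wide,times}
\numberwithin{equation}{section}
\def\e{\varepsilon}
\def\g{\gamma}
\def\l{\lambda}
\def\s{\sigma}
\def\p{\partial}
\def\D{\Delta}
\def\L{\Lambda}
\def\CF{\mathcal{F}}
\def\CW{\mathcal{W}}
\def\CZ{\mathcal{Z}}
\def\Li{\mathrm{Li}}
\def\re{\mathrm{Re}\,}
\def\im{\mathrm{Im}\,}

\title{Mayer expansion of the Nekrasov prepotential:\\ all orders in $\e_2$ and their Borel sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
All the $\e_2$-corrections to the Nekrasov-Shatashvili prepotential are determined for $\mathcal{N}=2$ $U(N)$ gauge theory with $N_f\leq 2N$ flavours. The short-range clusters of the Mayer expansion are summed at finite $\e_2$ by a non-linear integral equation. Each order of the prepotential then becomes a finite sum of diagrams built from the solution of the TBA-like equation, and the second order is given in closed form. The property of articulation links assumed by Bourgine and Fioravanti at first order is proved. Finally, at small coupling and for any rank, the series is shown to be Borel summable to the exact prepotential. The directions of summation form an explicit interval, which cannot be enlarged for generic parameters.
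\end{abstract}

\section{Introduction}
The Mayer expansion \cite{Mayer} writes the free energy of a gas as a sum over connected clusters. It applies to four-dimensional $\mathcal{N}=2$ gauge theories because Nekrasov's instanton partition function \cite{Nek} is a grand-canonical sum, with an interaction fixed by the Omega background parameters $\e_1,\e_2$. When $\e_2\to0$, the instantons bind into hadrons and the prepotential is governed by a non-linear integral equation of Thermodynamic Bethe Ansatz (TBA) type. This was found by Nekrasov and Shatashvili (NS) \cite{NS}, and the cluster computation was carried out in \cite{MY,B14}.

Bourgine and Fioravanti obtained the first correction in $\e_2$, by a Gaussian field argument in \cite{BF1} and by a double Mayer expansion in \cite{BF2}. Both derivations assume that a short-range link contributes at this order only if its removal disconnects the cluster. They verified this on necklaces and on small examples, and left the higher orders open. The purely short-range gas is a Fredholm determinant that also occurs in spin chains. There, Bettelheim and Kostov \cite{BK} derived its first correction from a Riemann-Hilbert problem and gave a scheme for the next ones, and a combinatorial method for the whole expansion appears in \cite{JKKS}. These two works do not include the long-range interaction of the gauge theory.

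On the analytic side, convergence of the instanton sum at fixed $\e_1/\e_2$ has been studied in \cite{FML,ABT,LF}. For Virasoro blocks, which correspond to $N=2$, the semiclassical limit is treated formally in \cite{GH} and analytically in particular cases in \cite{DGP,Men}. Borel summation in the inverse central charge has been examined for correlators of degenerate fields \cite{Bis}. We know of no published all-order formula of TBA type for the full instanton gas, nor of a summation of its $\e_2$-series at general rank.

We provide both here. The coefficient $\CF^{(g)}$ of $\e_2^g$ is expressed for every $g$ through the solution of the NS equation, see \eqref{Wg} and \eqref{allorders}. The case $g=1$ establishes the formula of \cite{BF1,BF2} without their assumption, and $g=2$ gives the new closed expression \eqref{final}. We then prove the remainder estimate \eqref{gevrey}, and deduce that the coefficients $\CF^{(g)}$ reconstruct the prepotential at finite $\e_2$ through the Laplace integral \eqref{borel}.

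Section 2 fixes the setting. The short-range gas is solved in Section 3, and the long-range interaction is restored in Section 4. Section 5 sums the series, and the results are assembled in Section 6. Appendix \ref{AppA} proves the assumption on articulation links, Appendix \ref{AppB} contains an estimate used in Section 5, and Appendix \ref{AppC} tests the second order on solvable examples.

\section{Nekrasov instanton partition function at small $\e_2$}
We write $\e=\e_2=i\hbar$, $\e_+=\e_1+\e$ and $\phi_{ij}=\phi_i-\phi_j$. The symbol $\oint$ includes a measure $dx/2i\pi$ for each variable. The partition function is $\CZ=\sum_n\L^nZ_n$ with
\begin{equation}\label{PF}
Z_n=\frac1{n!}\left(\frac{\e_+}{\e_1\e}\right)^n\oint\prod_{i=1}^nQ(\phi_i)\prod_{i<j}\frac{\phi_{ij}^2(\phi_{ij}^2-\e_+^2)}{(\phi_{ij}^2-\e^2)(\phi_{ij}^2-\e_1^2)},\qquad
Q(x)=\frac{P(x)}{\prod_{l=1}^N(x-a_l)(x-a_l+\e_+)}.
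\end{equation}
The roots of the monic polynomial $P$, of degree $N_f\leq2N$, are the masses. For $\im\e>0$ and $0<\im a_l<\im\e_1$, the contour is the real axis closed in the upper half plane. We take as known the evaluation by residues \cite{Nek,NY},\footnote{A detailed proof of the trigonometric version is given in \cite{FML}. The evaluation is unchanged if $P$ is multiplied by a rational function without poles in the closed upper half plane.}
\begin{equation}\label{Young}
\begin{gathered}
Z_n=(-1)^{(N-1)n}\sum_{|\vec\l|=n}\ \prod_{l=1}^N\prod_{(i,j)\in\l^l}\frac{P\big(a_l+(i-1)\e_1+(j-1)\e\big)}{\prod_{l'}\chi_{ll'}(i,j)\big(\e_+-\chi_{ll'}(i,j)\big)},\\
\chi_{ll'}(i,j)=a_{ll'}+(i-\tilde\l^{l'}_j)\e_1+(\l^l_i-j+1)\e .
\end{gathered}
\end{equation}
Here $\vec\l$ is an $N$-tuple of Young diagrams, $\tilde\l$ is the transposed diagram and $a_{ll'}=a_l-a_{l'}$. This formula defines $Z_n$ as a rational function of all the parameters. The \textbf{prepotential} is
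\begin{equation}
\CF=\e\log\CZ=\sum_{n\geq1}F_n(\e)\L^n .
\end{equation}
We shall see that $F_n$ is regular at $\e=0$. Its Taylor coefficients $F_n^{(g)}$ define the corrections $\CF^{(g)}=\sum_nF_n^{(g)}\L^n$.

\subsection{Parameters and notations}
Throughout, the $a_l$ are distinct and the open interval of directions
\begin{equation}\label{Theta}
\Theta=\left\{\theta:\ \re\big[e^{-i\theta}(\e_1+a_{ll'})\big]>0\ \text{ for all } l,l'\right\}
\end{equation}
is not empty. This includes the setting of \cite{BF1,BF2}, where the $a_l$ are real and $\im\e_1>0$. A common rotation of the parameters changes only the phases of $\L$ and $\CF$, and a common translation of the $a_l$ and the masses has no effect. Any $\theta\in\Theta$ can therefore be brought to $\pi/2$, with $0<\im a_l<\im\e_1$. We work in such a frame. The union of the half planes $\re(e^{-i\theta}\e)>0$, $\theta\in\Theta$, is a sector $\Sigma$ of opening larger than $\pi$.

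To have absolutely convergent integrals on the real axis, we multiply $Q$ by $(1-i\mu x)^{-2}$ with small $\mu>0$. This factor has no pole inside the contour. At a given order in $\L$ and $\e$, each expression below is a finite sum of residues that is continuous at $\mu=0$, where it takes its closed-contour value. We thus derive identities at $\mu>0$ and keep $\mu$ implicit, except in estimates.

The regularised $Z_n$ is holomorphic for $\im\e>0$. By \eqref{Young}, it converges as $\mu\to0$, locally uniformly outside a finite set. The maximum principle then excludes poles of the limit. Repeating this in each frame, we conclude that $Z_n$ \emph{has no pole in} $\Sigma$.

Our Fourier convention is $f(x)=\int\hat f(t)e^{itx}dt$, so that $\oint f=-i\hat f(0)$. Potentials will have a continuous and exponentially decaying transform. We split $f=f_r+f_s$ into the parts $t>0$ and $t<0$. For a rational function, $f_s$ is the sum of the polar parts inside the contour. The operator of \cite{BF1} is
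\begin{equation}
\nabla f=f_r'-f_s' .
\end{equation}
It is symmetric, and $\e\nabla$ multiplies $\hat f(t)$ by $-\hbar|t|$. We shall often use $\oint f'=\oint f_rg_r=\oint f_sg_s=0$.

As in \cite{BF1}, the pair interaction in \eqref{PF} is factorised into a \textbf{short-range} part $x^2/(x^2-\e^2)$ and a \textbf{long-range} part
\begin{equation}\label{k}
e^{\e k(x)}=\frac{x^2-\e_+^2}{x^2-\e_1^2},\qquad \hat k(u)=-i\,e^{i\e_1|u|}\,\frac{1-e^{-\hbar|u|}}{\hbar|u|}.
\end{equation}
Kernels act by $(kf)(x)=\oint_zk(x-z)f(z)$. We expand $k=\sum_j\e^jk_j$ and $V=\log\L Q=\sum_j\e^jV_j$, with
\begin{equation}\label{kV}
k_j(x)=\frac1{j+1}\left[\frac{(-1)^j}{(x+\e_1)^{j+1}}-\frac1{(x-\e_1)^{j+1}}\right],\qquad
V_j(x)=\frac{(-1)^j}{j}\sum_l\frac1{(x-a_l+\e_1)^j}\quad(j\geq1).
\end{equation}

\subsection{Reminder of the first two orders}
The NS equation
\begin{equation}\label{TBA}
1-e^{-Y_0}=\exp\left(V_0+k_0Y_0\right)
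\end{equation}
determines $Y_0$ as a power series in $\L$. With $\D=e^{Y_0}-1$, the known coefficients are
\begin{align}
\CF^{(0)}&=\oint\Big[\Li_2(1-e^{-Y_0})-\tfrac12Y_0\,k_0Y_0\Big],\label{F0}\\
\CF^{(1)}&=\oint\Big[Y_0V_1+\tfrac12Y_0\,k_1Y_0+\tfrac14Y_0\nabla Y_0\Big]-\tfrac12\log\det(1-k_0\D).\label{F1}
\end{align}
The second line is the main formula of \cite{BF2}, written with $\L$ in place of $q=\L\e_+/\e_1$. In the notation of that paper, $k_0=G_0$ and $k_1=G_1-\frac12G_0^2$. Neither \eqref{F0} nor \eqref{F1} is assumed below.

\section{Short-range corrections}
In this section the long-range interaction is switched off and the potential $U$ is arbitrary. We compute, as a power series in $U$, the free energy
\begin{equation}
S[U]=\e\log\sum_{n\geq0}\frac1{n!\,\e^n}\oint\prod_{i=1}^nU(\phi_i)\prod_{i<j}\frac{\phi_{ij}^2}{\phi_{ij}^2-\e^2}.
\end{equation}

\subsection{Hadrons as closed walks}
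Following \cite{MNS}, we use the Cauchy identity
$\e^{-n}\prod_{i<j}\phi_{ij}^2/(\phi_{ij}^2-\e^2)=\det\left[(\e-\phi_{ij})^{-1}\right]$.
The logarithm selects the cyclic permutations, which we call \textbf{hadrons}:
\begin{equation}\label{cycles}
S[U]=\sum_{\ell\geq1}\frac1\ell H_\ell(U,\dots,U),\qquad
H_\ell(U_1,\dots,U_\ell)=(-1)^{\ell-1}\e\oint\prod_{i=1}^\ell\frac{U_i(\phi_i)}{\e-\phi_i+\phi_{i+1}},
\end{equation}
with indices taken modulo $\ell$. For $\re\hbar>0$ we insert $(\e-x)^{-1}=-i\int_0^\infty e^{-(\hbar+ix)p}dp$ and find
\begin{equation}
H_\ell=-i\hbar\int_{p_i>0}\prod_{i=1}^\ell dp_i\;e^{-\hbar p_i}\,\hat U_i(p_i-p_{i-1}).
\end{equation}
The $p_i$ form a closed walk with steps $t_i=p_i-p_{i-1}$. We take the steps and the minimum of the walk as variables. The integral over the minimum equals $1/\ell\hbar$, hence
\begin{equation}\label{walk}
H_\ell=-\frac i\ell\int d^\ell t\;\delta\Big(\sum_it_i\Big)\,e^{-\hbar A(t)}\prod_i\hat U_i(t_i),\qquad
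0\leq A(t)=\sum_i\big(p_i-\min_jp_j\big)\leq\frac\ell2\sum_i|t_i| .
\end{equation}
The pinching of the contour has disappeared. This expression is holomorphic near $\e=0$, and its coefficients are the moments of the area $A$.

\subsection{An exact integral equation}
We now use a cyclic shift followed by a Wiener-Hopf factorisation, two classical devices from the theory of random walks \cite{Spi}. When all $U_i$ equal $U$, the minimum can be placed at $p_0=p_\ell$ at the price of a factor $\ell$. Then
\begin{equation}
H_\ell(U,\dots,U)=-i\int_{p_i>0}\prod_{i=1}^{\ell-1}dp_i\,e^{-\hbar p_i}\;\hat U(p_1)\hat U(p_2-p_1)\cdots\hat U(-p_{\ell-1}).
\end{equation}
Read from right to left, the partial products carry the negative momenta $-p_{\ell-1},\dots,-p_1$. Restricting $\hat f(t)$ to $t<0$ and multiplying by $e^{-\hbar|t|}$ gives $f_s(x-\e)$. It follows that $H_\ell(U,\dots,U)=\oint\psi_\ell$, where $\psi_1=U$ and $\psi_{\ell+1}(x)=U(x)\psi_{\ell,s}(x-\e)$. The sum $\psi=\sum_\ell\psi_\ell$ obeys
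\begin{equation}\label{psi}
\psi(x)=U(x)\big[1+\psi_s(x-\e)\big].
\end{equation}

Define $\eta_s=\log(1+\psi_s)$ and $\eta_r=-\log(1-\psi_r)$. Products preserve the sign of the momenta, so these are indeed the two parts of $\eta=\eta_r+\eta_s$. We have $\psi=e^{\eta_s}-e^{-\eta_r}$. Since $\oint\eta_s^j=\oint\eta_r^j=0$ for $j\geq2$, this gives $\oint\psi=\oint\eta$. Dividing \eqref{psi} by $e^{\eta_s(x)}$ and returning to \eqref{cycles}, we obtain
\begin{equation}\label{NLIE}
\boxed{\ 1-e^{-\eta(x)}=U(x)\,e^{\eta_s(x-\e)-\eta_s(x)},\qquad S[U]=\int_0^1\frac{dz}z\oint\eta[zU].\ }
\end{equation}
This equation holds at finite $\e$, and it has a unique solution as a power series in $U$.

\subsection{Expansion in $\e_2$}
Introduce
\begin{equation}\label{Dj}
y=-\log(1-U),\qquad \D_j=(U\p_U)^jy,\qquad \D\equiv\D_1=e^y-1,
\end{equation}
so that $\D_2=\D(1+\D)$ and $\D_3=\D_2(1+2\D)$. Write $\eta=\sum_g\e^g\eta_g$ and $\eta_s(x-\e)-\eta_s(x)=\sum_{g\geq1}\e^g\s_g$. Equation \eqref{NLIE} becomes an explicit recursion, starting from $\eta_0=y$:
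\begin{equation}\label{rec}
\s_g=\sum_{j=1}^g\frac{(-\p_x)^j}{j!}\,\eta_{g-j,s},\qquad
\eta_g=\sum_{j=1}^g\frac{\D_j}{j!}\sum_{g_1+\dots+g_j=g}\s_{g_1}\cdots\s_{g_j}.
\end{equation}
The coefficients of $S=\sum_g\e^gS_g$ are fixed by $\dot S_g=\oint\eta_g$ and $S_g[0]=0$, where the dot is $z\p_z$ acting on $zU$. We integrate the first three with the help of
\begin{equation}\label{ids}
\dot y=\D,\qquad\dot\D=\D_2,\qquad\D y'=\D'-y',\qquad\D_2y'=\D\D' .
\end{equation}

At order zero, $S_0=\oint\Li_2(U)$. At order one, $\eta_1=-\D y_s'$. As $\D y'$ is a total derivative, $\oint\eta_1=\frac12\oint\D\nabla y$, and therefore
\begin{equation}\label{S1}
S_1=\frac14\oint y\nabla y .
\end{equation}
This is the expression proposed in \cite{BF1}, and the analogue of the subleading term of \cite{BK}.

At order two, $\s_2=\frac12y_s''+(\D y_s')_s'$. After integrating by parts,
\begin{equation}
\oint\eta_2=\oint\Big[-\tfrac12\D'y_s'-\D\D_r'y_s'+\tfrac12\D_2(y_s')^2\Big].
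\end{equation}
Consider the functional $I=-\frac12\oint\D y_r'y_s'$, for which
$\dot I=-\frac12\oint\left[\D_2y_r'y_s'+\D\D_r'y_s'+\D y_r'\D_s'\right]$.
Using \eqref{ids}, the difference turns out to be local:
\begin{equation}
\oint\eta_2-\dot I=\frac12\oint\Big[\D\D_s'y'-\D'y_s'\Big]=\frac12\oint\Big[\D_s'\D'-\D_s'y'-\D'y_s'\Big]=\oint\Big[\tfrac14(\D')^2-\tfrac12\D'y'\Big].
\end{equation}
Again by \eqref{ids}, the last integrand is the dot of $\frac1{24}(2\D-3)(y')^2$. Since $4y_r'y_s'=(y')^2-(\nabla y)^2$, we arrive at
\begin{equation}\label{S2}
S_2=\oint\left[\frac18\D(\nabla y)^2-\frac{\D+3}{24}(y')^2\right].
\end{equation}

\section{Long-range corrections}
Because $e^{\e k(0)/2}=\e_+/\e_1$, the long-range factors and the prefactor $(\e_+/\e_1)^n$ in \eqref{PF} combine into $\exp\frac\e2\sum_{i,j}k(\phi_{ij})$, with $i=j$ included. This is the Gaussian representation of \cite{BF1},
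\begin{equation}\label{Wick}
\CZ=\Big\langle\exp\frac1\e S\big[e^{V+X}\big]\Big\rangle,\qquad\langle X(x)X(z)\rangle=\e k(x-z).
\end{equation}
We use it only as a notation for Wick contractions. We first show that the resulting cluster expansion converges near $\e=0$, and then sum it order by order.

\subsection{Clusters of hadrons}
A cluster consists of $m$ hadrons of sizes $\ell_1,\dots,\ell_m$ and of $E$ links, each of which is an ordered pair of instantons. Give the link $e$ a momentum $u_e$, and let $v_i$ be the total link momentum entering the instanton $i$. The linked cluster theorem reads
\begin{equation}\label{clusters}
F_n=\sum_{m=1}^n\ \sum_{\ell_1+\dots+\ell_m=n}\ \sum_{E\geq m-1}\frac{\e^{E-m+1}}{m!\,E!\,2^E\prod_\alpha\ell_\alpha}\sum_{\text{links}}\int\prod_{e=1}^Edu_e\,\hat k(u_e)\prod_{\alpha=1}^mH_{\ell_\alpha}\Big(\big(Qe^{iv_ix}\big)_{i\in\alpha}\Big).
\end{equation}
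The last sum runs over the sequences of $E$ links that connect the $m$ hadrons. We substitute \eqref{walk} for each $H_{\ell_\alpha}$, and denote by $t_i$ the argument of the $i$th factor $\hat Q$.

Fix $\g>0$ such that $3\g<\im a_l<\im\e_1-3\g$ for all $l$. For $|\e|\leq\g$, formula \eqref{k} provides a constant $\kappa$ that bounds both the supremum and the integral of $e^{\g|u|}|\hat k(u)|$. The transform of $Q-Q(\infty)$ is $O(e^{-2\g|t|})$, and that of the regulator is the probability density $\mu^{-2}te^{-t/\mu}$ on $t>0$. Hence the regularised potential satisfies, with a constant $C_Q$ independent of $\e$ and of $\mu<1/2\g$,
\begin{equation}\label{CQ}
\int e^{\g|t|}|\hat Q(t)|\,dt\leq C_Q,\qquad e^{\g|t|}|\hat Q(t)|\leq C_Q\quad\text{for }t\leq0 .
\end{equation}

Now let $|\e|\leq\g/n$, with any phase. By the bound on $A$ in \eqref{walk}, the product of the factors $e^{-\hbar A}$ has modulus at most $\prod_ie^{\g|t_i|}\prod_ee^{\g|u_e|}$. Choose a spanning tree on the hadrons. Of the $m$ delta functions, $m-1$ fix the momenta of its links, and the last one imposes $\sum_it_i=0$. At least one $t_i$ is then non-positive, and we use the second bound in \eqref{CQ} for it. The integral in \eqref{clusters} is therefore at most $nC_Q^n\kappa^E$.

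It remains to count the sequences of links. Cayley's formula gives $\sum_T\prod_{\alpha\beta\in T}\ell_\alpha\ell_\beta=n^{m-2}\prod_\alpha\ell_\alpha$ for the sum over spanning trees. Choosing the positions and orientations of the tree links, and leaving the other links free, we find at most
\begin{equation}
\frac{E!}{(E-m+1)!}\;2^{m-1}n^{m-2}\prod_\alpha\ell_\alpha\;\cdot n^{2(E-m+1)}
\end{equation}
sequences. The sum over $E$ exponentiates, and we get
\begin{equation}\label{disc}
|F_n(\e)|\leq nC_Q^n\,e^{\kappa|\e|n^2/2}\sum_{m=1}^n\binom{n-1}{m-1}\frac{\kappa^{m-1}n^{m-2}}{m!}\leq M^n\qquad\text{for }|\e|\leq\frac\g n,
\end{equation}
with $M=2C_Qe^{\kappa(1+\g/2)}$.

The series \eqref{clusters} thus defines a holomorphic function on this disc, equal to $F_n$ on its upper half, and it can be expanded term by term. The bound is uniform in $\mu$. By Vitali's theorem it persists at $\mu=0$, and the Taylor coefficients converge as well. Cauchy's inequality gives $|F_n^{(g)}|\leq M^n(n/\g)^g$. In particular, all the $\CF^{(g)}$ converge on the same disc $|\L|<1/M$.

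\subsection{Summation at fixed order}
Let us first hold $V$ and $k$ fixed, and write $\CF=\sum_g\e^g\CW_g[V,k]$. Denote by $S_{g,n}$ the $n$th derivative of $S_g[Ue^X]$ at $X=0$, a symmetric $n$-linear form. From Section 3, with $n\geq2$ in the second equality,
\begin{equation}\label{vertices}
\begin{gathered}
S_{0,1}(f)=\oint yf,\qquad S_{0,n}(f_1,\dots,f_n)=\oint\D_{n-1}f_1\cdots f_n,\\
S_{1,1}(f)=\frac12\oint f\D\nabla y,\qquad S_{1,2}(f_1,f_2)=\frac12\oint\Big[f_1f_2\,\D_2\nabla y+\D f_1\nabla(\D f_2)\Big].
\end{gathered}
\end{equation}
By \eqref{clusters}, $\CW_g$ is a sum over connected graphs with vertices $S_{g_v,n_v}$ and links $k$, in which the number of loops plus $\sum_vg_v$ equals $g$. Finitely many graphs contribute at each order in $\L$, so they may be regrouped freely. We apply the usual reduction to stable graphs (see for instance \cite{GK}), calling a vertex \textbf{classical} if $g_v=0$.

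The trees of classical vertices hanging from one link have a generating function $X$ which satisfies $X=k\,y[e^{V+X}]$. By Taylor's formula, grafting any number of them on a vertex amounts to evaluating this vertex at
\begin{equation}\label{saddle}
U=e^{V+ky},\qquad y=-\log(1-U).
\end{equation}
At $\e=0$ this is \eqref{TBA}, with $y=Y_0$. Next, the chains of bivalent classical vertices sum to the \textbf{dressed propagator}
\begin{equation}\label{D}
D=k+k\D k+k\D k\D k+\dots=(1-k\D)^{-1}k,\qquad d(x)=D(x,x).
\end{equation}

For $g=0$ the graphs are trees, which have one more vertex than they have links. Their sum is thus the sum with a marked vertex minus the sum with a marked link. For $g=1$, removing the hanging trees leaves either one vertex with $g_v=1$, or a necklace of $j\geq1$ classical vertices with symmetry factor $2j$. Hence
\begin{equation}\label{W01}
\CW_0=\oint\Big[\Li_2(U)-\tfrac12y\,ky\Big],\qquad\CW_1=\frac14\oint y\nabla y-\frac12\log\det(1-k\D).
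\end{equation}
For $g\geq2$, removing the hanging trees and contracting the chains leaves a unique \textbf{stable graph}, i.e.\ one with $2g_v-2+n_v>0$ at each vertex. There are finitely many stable graphs of a given order, and
\begin{equation}\label{Wg}
\CW_g=\sum_{\Gamma\text{ stable of order }g}\frac1{|\mathrm{Aut}\,\Gamma|}\;\Big(\prod_{v}S_{g_v,n_v}\Big)\cdot\Big(\prod_{\text{links}}D\Big).
\end{equation}
The vertices are computed from \eqref{rec}, evaluated at \eqref{saddle}, and contracted along the links.

Seven graphs occur at order two. Three have a single vertex: $S_{2,0}$, $S_{1,2}$ with one loop, and $S_{0,4}$ with two loops. One is the pair of cubic vertices joined by three links. The last three consist of a single link, with either $S_{1,1}$ or a cubic tadpole at each end. Setting
\begin{equation}\label{J}
J=\tfrac12\D\nabla y+\tfrac12\D_2d,\qquad d_\nabla(x)=\nabla_z\big[\D(z)D(z,x)\big]_{z=x},
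\end{equation}
their sum is
\begin{equation}\label{W2}
\CW_2=S_2+\oint\Big[\tfrac14\D_2d\,\nabla y+\tfrac14\D d_\nabla+\tfrac18\D_3d^2+\tfrac12J\,DJ\Big]+\frac1{12}\oint\!\!\oint\D_2(x)\D_2(z)D(x,z)^3 .
\end{equation}

\subsection{Contribution to the prepotential}
Restoring the $\e$-dependence of $V$ and $k$, we obtain
\begin{equation}\label{allorders}
\CF^{(g)}=\sum_{j=0}^g\frac1{j!}\,\p_\e^j\,\CW_{g-j}\big[V(\e),k(\e)\big]\Big|_{\e=0}.
\end{equation}
The derivatives require no new equation to be solved, since \eqref{saddle} and \eqref{D} imply
\begin{equation}\label{rules}
\p_\e\log U=(1+D\D)\big(\p_\e V+(\p_\e k)y\big),\qquad
\p_\e D=(1+D\D)(\p_\e k)(1+\D D)+D(\p_\e\D)D .
\end{equation}
Every $\CF^{(g)}$ is thus expressed through $Y_0$ and the propagator $D$ at $\e=0$. From \eqref{W01} and \eqref{saddle} we also have
\begin{equation}\label{dW0}
\p_\e\CW_0=\oint\Big[y\,\p_\e V+\tfrac12y\,(\p_\e k)y\Big].
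\end{equation}
For $g=0,1$, formula \eqref{allorders} now gives exactly \eqref{F0} and \eqref{F1}.

For $g=2$, set $\tau_0=V_1+k_1Y_0$ and $u=(1+D\D)\tau_0$, the latter being $\p_\e\log U$ at $\e=0$. Differentiating \eqref{dW0} and $\CW_1$, we find at $\e=0$
\begin{equation}\label{two}
\begin{aligned}
\tfrac12\p_\e^2\CW_0&=\oint\Big[Y_0V_2+\tfrac12Y_0\,k_2Y_0+\tfrac12\tau_0\D u\Big],\\
\p_\e\CW_1&=\oint\Big[Ju+\tfrac12k_1(0)\D\Big]+\frac12\oint\!\!\oint k_1(x-z)\D(x)\D(z)D(x,z).
\end{aligned}
\end{equation}
These terms will be added to \eqref{W2} in Section 6.

\section{Summation of the $\e_2$-series}
The estimate \eqref{disc} controls only the instanton numbers $n\leq\g/|\e|$. We show that the others have an exponentially small effect. For this, a rough bound on $\CZ$ is enough.

Let $\Sigma'$ be a closed subsector of $\Sigma$, and take $\e\in\Sigma'$ with $0<h=|\e|\leq1$. Appendix \ref{AppB} provides a constant $C_2$ such that
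\begin{equation}\label{rough}
|Z_n(\e)|\leq C_2^n\,e^{1/h}.
\end{equation}
On the disc $|\L|\leq R=\frac12\min(1/C_2,1/M)$, the partition function therefore converges, and $|\CZ|\leq2e^{1/h}$.

\subsection{Remainder estimate}
Consider the truncated prepotential $T=\sum_{n\leq\g/h}F_n(\e)\L^n$. By \eqref{disc}, $|T|\leq1$ for $|\L|\leq R$. On this disc, the function $\CZ e^{-T/\e}-1$ is bounded by $3e^{2/h}$, and it vanishes at $\L=0$ to an order greater than $\g/h$. The Schwarz lemma gives
\begin{equation}
\left|\CZ e^{-T/\e}-1\right|\leq3e^{2/h}\left(\frac{|\L|}R\right)^{\g/h}\leq3e^{-2/h}<\frac12\qquad\text{for }|\L|\leq\rho=Re^{-1-4/\g}.
\end{equation}
The radius $\rho$ does not depend on $\e$. Thus $\CZ$ has no zero for $|\L|\leq\rho$, the prepotential is holomorphic there in $\L$ and $\e$, and for every integer $G\geq0$
\begin{equation}\label{FT}
|\CF-T|\leq6he^{-2/h}\leq6\,G!\,h^G .
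\end{equation}

We now compare $T$ with the series in $\e$. Let $F_n^{<G}=\sum_{g<G}F_n^{(g)}\e^g$. On the disc of radius $\g/n$, the difference $F_n-F_n^{<G}$ is bounded by $(G+1)M^n$, and it vanishes to order $G$ at the origin. For $n\leq\g/h$, the Schwarz lemma then gives
\begin{equation}
|F_n-F_n^{<G}|\leq(G+1)M^n(nh/\g)^G .
\end{equation}
For $n>\g/h$, Cauchy's inequality gives the same bound for $|F_n^{<G}|$ itself. We multiply by $\rho^n$ and sum over $n$, using $n^G\leq G!\,e^n$ and $M\rho\leq1/2e$. Together with \eqref{FT}, this proves
\begin{equation}\label{gevrey}
\Big|\CF-\sum_{g<G}\e^g\CF^{(g)}\Big|\leq\Big(6+\frac{G+1}{\g^G}\Big)\,G!\,|\e|^G
\end{equation}
for all $G\geq0$, $|\L|\leq\rho$ and $\e\in\Sigma'$ with $0<|\e|\leq1$.

\subsection{Borel transform}
We use the Nevanlinna-Sokal theorem \cite{Sok} in the following form. Let $f$ be holomorphic in the disc $\re(e^{i\theta}/\e)>1$, and suppose that $|f-\sum_{g<G}f_g\e^g|\leq Cb^GG!\,|\e|^G$ there, for all $G$ and some constants $C,b$. Then $\sum_gf_g\zeta^g/g!$ converges near the origin and continues analytically along the ray $e^{i\theta}\mathbb{R}_+$. Its Laplace transform along this ray equals $f$ in the disc.

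For $\theta\in\Theta$, choose $\Sigma'$ to contain the closed half plane $\re(e^{-i\theta}\e)\geq0$. The hypotheses hold by \eqref{gevrey}. Consequently, for $|\L|\leq\rho$ and $\re(e^{i\theta}/\e)>1$,
\begin{equation}\label{borel}
\boxed{\ \e\log\CZ=\frac1\e\int_0^{e^{i\theta}\infty}e^{-\zeta/\e}\,\mathcal{B}(\zeta)\,d\zeta,\qquad\mathcal{B}(\zeta)=\sum_{g\geq0}\CF^{(g)}\frac{\zeta^g}{g!}.\ }
\end{equation}

\paragraph{Optimality of the directions.} Let $N\geq2$, and assume that $\e_1,a_{12},\dots,a_{1N}$ are linearly independent over $\mathbb{Q}$. Fix $l\neq l'$ and consider the point $\e=-(\e_1+a_{ll'})/n$. Among the denominators in \eqref{Young} with at most $n$ boxes, only $a_{ll'}+\e_1+n\e$ vanishes there. It occurs in a single term, where $\l^l$ is one row of $n$ boxes. For generic masses the numerator of this term is non-zero. So $Z_n$ has a pole at this point while $Z_1,\dots,Z_{n-1}$ do not, and $F_n$ has the same pole.

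If $\theta$ lies outside the closure of $\Theta$, then $\re[e^{-i\theta}(\e_1+a_{ll'})]<0$ for some $l\neq l'$. The corresponding poles enter every disc $\re(e^{i\theta}/\e)>\text{const}$ for large $n$. Hence \eqref{borel} cannot hold in this direction on any such disc and any neighbourhood of $\L=0$. The poles also show that the radius $\g/n$ in \eqref{disc} has the right order of magnitude. Finally, they show that the series diverges: a bound $|\CF^{(g)}|\leq Cb^g$ on a disc in $\L$ would make all the $F_n$ holomorphic in $|\e|<1/b$.

\section{Conclusions and outlook}
We can now assemble the second order from \eqref{S2}, \eqref{W2} and \eqref{two}. Let $Y_0$ solve the NS equation \eqref{TBA}. Define $\D_j$, $D$, $d$ and $d_\nabla$ by \eqref{Dj}, \eqref{D} and \eqref{J}, with $y=Y_0$ and $k=k_0$. The terms containing $\tau_0$ and $J$ complete two squares, which involve
\begin{equation}
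\tau=V_1+k_1Y_0+\tfrac12\nabla Y_0,\qquad B=J+\D\tau_0=\D\tau+\tfrac12\D_2d .
\end{equation}
The result is
\begin{equation}\label{final}
\boxed{\begin{aligned}
\CF^{(2)}={}&\oint\Big[Y_0V_2+\tfrac12Y_0\,k_2Y_0-\tfrac1{24}(\D+3)(Y_0')^2+\tfrac12\D\tau^2\\
&\qquad+\tfrac12\D_2d\,\tau+\tfrac18\D_3d^2+\tfrac12k_1(0)\D+\tfrac14\D d_\nabla\Big]\\
&+\oint\!\!\oint\Big[\tfrac12B(x)B(z)D(x,z)+\tfrac12k_1(x-z)\D(x)\D(z)D(x,z)\\
&\qquad+\tfrac1{12}\D_2(x)\D_2(z)D(x,z)^3\Big].
\end{aligned}}
\end{equation}

This answers two questions raised at the end of \cite{BF2}. The operator $\nabla$ does persist, and by \eqref{rec} the projection onto $f_s$ is the only non-local short-range operation needed at any order. The composite nature of the hadrons also produces a new kind of term, the local gradient energy proportional to $(Y_0')^2$.

In summary, take any $N$, any $N_f\leq2N$, any masses, and distinct $a_l$ for which the interval \eqref{Theta} is not empty. Then all the $\CF^{(g)}$ converge on a common disc in $\L$ and are given by \eqref{allorders}. For each $\theta\in\Theta$ there is a radius $\rho>0$, independent of $\e_2$, within which their Borel sum \eqref{borel} is the exact prepotential. At small coupling, the NS equation and its propagator therefore determine the partition function at finite $\e_2$.

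Our radius $\rho$ is far from optimal, and we have not located the singularities of $\mathcal{B}$. Nor have we treated Coulomb parameters for which $\Theta$ is empty. The solution of Section 3 holds for an arbitrary potential, so it should be useful for quivers. Their Borel summability would require an analogue of \eqref{rough}.

\appendix
\section{Articulation links and irreducible clusters}\label{AppA}
The main text does not use the assumption of \cite{BF1,BF2}, but the Fourier representation proves it cluster by cluster. Let $\Gamma$ be a connected graph with $n$ vertices, $E$ links and $L=E-n+1$ loops. Its short-range integral is
\begin{equation}
I_\Gamma=\e^{1-n}\oint\prod_iU(\phi_i)\prod_{\langle ij\rangle}\e\,p_0(\phi_{ij}),\qquad p_0(x)=\frac\e{x^2-\e^2}=\frac i2\int e^{-\hbar|u|+iux}du,
\end{equation}
where we take $\hbar>0$. Route the momenta $t_i$ of the potentials through a spanning tree, and call $v_e(t)$ the resulting momentum of the link $e$. Its total momentum is $v_e+w_e/\hbar$, where $w_e$ is a linear form in the $L$ rescaled loop momenta. This form vanishes identically exactly when $e$ lies on no cycle, that is, when $e$ is an \textbf{articulation link}. Labelling such links by $b$, we get
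\begin{equation}
\begin{gathered}
I_\Gamma=-i\,\frac{(-1)^L}{2^E}\int d^nt\;\delta\Big(\sum_it_i\Big)\prod_i\hat U(t_i)\;e^{-\hbar\sum_b|v_b|}\,\Psi(\hbar v),\\
\Psi(v)=\int d^Lw\;\exp\Big(-\sum_{e:\,w_e\not\equiv0}|v_e+w_e|\Big).
\end{gathered}
\end{equation}

The derivative $\p\Psi/\p v_e$ is the same integral with an extra factor $-\mathrm{sgn}(v_e+w_e)$. It vanishes at $v=0$ by the symmetry $w\to-w$. For $|v|\leq1$, the exponential changes by a relative amount $O(|v|)$. The sign changes only in the slab $|w_e|\leq|v_e|$, whose weight is $O(|v|)$ because $w_e\not\equiv0$. The derivative is thus $O(|v|)$. Since $\Psi$ is bounded, $|\Psi(v)-\Psi(0)|\leq C|v|^2$ for all $v$.

The order $\hbar$ therefore comes from the factors $e^{-\hbar|v_b|}$ alone. If $b$ separates $n_b$ vertices from the others, $v_b$ is their total momentum up to a sign. Recalling the action of $\e\nabla$, we obtain
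\begin{equation}
I_\Gamma=\frac{(-1)^L\Psi(0)}{2^E}\left[\oint U^n+\e\sum_b\oint U^{n_b}\nabla\big(U^{n-n_b}\big)\right]+O(\e^2).
\end{equation}
The first correction is a sum over articulation links, and it vanishes for every irreducible cluster. For a necklace $\Psi(0)=2/n$, in agreement with \cite{BF2}.

\section{A bound on the instanton coefficients}\label{AppB}
We prove \eqref{rough}. Termwise estimates of \eqref{Young} at fixed $\e$ are the method of \cite{ABT,LF}. Here we need their dependence on $h=|\e|$, and we must also cross the directions in which individual terms have poles.

\subsection{An inequality for Young diagrams}
Set $w_{ij}=i+(j-1)h$. For any diagram $\l$, any integers $b_j$ and any $h>0$,
\begin{equation}\label{hook}
\prod_{(i,j)\in\l}\frac{w_{ij}}{1+|i-b_j|+h(\l_i-j)}\leq\big[4e^2(1+h)\big]^{|\l|}.
\end{equation}
To see this, consider first the boxes of row $i$ with $(j-1)h\geq i$. They are the last $p$ boxes of the row, for some $p\geq0$, and they have $w_{ij}\leq2h\l_i$. Their denominators are at least $1+hs\geq h(s+1)/(1+h)$, with $s=0,\dots,p-1$. They contribute at most $[2(1+h)]^p\l_i^p/p!\leq[2(1+h)]^pe^{\l_i}$.

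The remaining boxes are grouped by columns. If column $j$ contains $p$ of them, they have $w_{ij}\leq2\tilde\l_j$, and the $s$th smallest of the numbers $1+|i-b_j|$ is at least $s/2$. They contribute at most $4^p\tilde\l_j^p/p!\leq4^pe^{\tilde\l_j}$. The product over rows and columns gives \eqref{hook}.

\subsection{Generic rays}
Call a ray in the $\e$-plane \textbf{generic} if it is parallel to none of the non-zero numbers $a_{ll'}+r\e_1$, $r\in\mathbb{Z}$. Only countably many rays are not generic. By our hypotheses, $a_{ll'}+r\e_1$ vanishes only for $l=l'$ and $r=0$. The directions of the other numbers accumulate only at $\pm\e_1$, so their angles with a generic ray are bounded below. On such a ray there is then a constant $c>0$ with
\begin{equation}\label{lower}
|a_{ll'}+r\e_1+s\e|\geq c\,(1+|r|+sh)\qquad(s\geq0),
\end{equation}
except when $l=l'$ and $r=0$.

Both $\chi_{ll'}$ and $\chi_{ll'}-\e_+$ have this form, with $s\geq\l^l_i-j$ and $r=i-b_j$, where $b_j=\tilde\l_j^{l'}$ or $\tilde\l_j^{l'}+1$. The exception concerns only $\chi_{ll}$ at the last box of a column. Row $i$ of $\l^l$ has $\nu=\l^l_i-\l^l_{i+1}$ such boxes, on which $\chi_{ll}=\e,2\e,\dots,\nu\e$. Compared with \eqref{lower}, they cost at most an extra factor $\prod_{s=1}^\nu(s+1/h)/s$. This is the coefficient of $z^\nu$ in $(1-z)^{-1-1/h}$.

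The numerator of a box is $O(w_{ij}^{2N})$, since $N_f\leq2N$ and $w_{ij}\geq1$. We apply \eqref{hook} to each of the $2N$ products in the denominator and sum over the diagrams:
\begin{equation}
|Z_n|\leq C^n(1+h)^{2Nn}\;[z^n]\prod_{i\geq1}(1-z^i)^{-N(1+1/h)} .
\end{equation}
The product has positive coefficients. For $0<z\leq\frac12$, its logarithm is at most $4N(1+1/h)z$. At $z=nh/(2+2nh)$ this is at most $2Nn$. Therefore, on the whole ray,
\begin{equation}\label{ray}
|Z_n|\leq C_1^n(1+h)^{2Nn}\Big(1+\frac1{nh}\Big)^n .
\end{equation}

\subsection{Interior of the sector}
Enlarge $\Sigma'$ slightly inside $\Sigma$ so that both of its edges are generic, and let $\xi$ be the unit vector on its bisector. The opening is less than $2\pi$. On $\Sigma'$, the modulus $|1+s\e/\xi|$ is thus comparable to $1+sh$, uniformly in $s>0$. The rational function
\begin{equation}
\frac{(n\e)^n\,Z_n(\e)}{(1+n\e/\xi)^n\,(1+\e/\xi)^{2Nn}}
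\end{equation}
has no pole in $\Sigma'\setminus\{0\}$, by Section 2.1. By \eqref{ray} it is bounded by $C_1'^{\,n}$ on the two edges, for some constant $C_1'$. So it has no pole at $0$ or $\infty$ either. The maximum principle extends the bound to all of $\Sigma'$. For $h\leq1$ we obtain $|Z_n|\leq C_2^n(1+1/nh)^n\leq C_2^ne^{1/h}$, which is \eqref{rough}.

\section{Tests of the second order}\label{AppC}
We set $\e_1=1$ by homogeneity, and write $w(x)=1/[x(x+1)]$. The contour encloses $0,1,2,\dots$ and leaves out $-1,-2,\dots$

\paragraph{Short-range gas.} For $U=cw$, only the string of poles $0,\e,2\e,\dots$ contributes. It gives
\begin{equation}
e^{S/\e}=\sum_{n\geq0}\frac{c^n}{n!\,\e^n}\prod_{j=0}^{n-1}\frac1{1+j\e},
\end{equation}
and therefore
\begin{equation}
S=c-\frac{c^2}{2(1+\e)}+\frac{2c^3}{3(1+\e)(1+2\e)}-\frac{(5+6\e)c^4}{4(1+\e)^2(1+2\e)(1+3\e)}+O(c^5).
\end{equation}
The coefficient of $\e^2$ is $-\frac12c^2+\frac{14}3c^3-\frac{59}2c^4$. On the other hand, the two parts of \eqref{S2} evaluate to
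\begin{equation}
-\tfrac12\oint\D y_r'y_s'=3c^3-26c^4,\qquad\tfrac1{24}\oint(2\D-3)(y')^2=-\tfrac12c^2+\tfrac53c^3-\tfrac72c^4,
\end{equation}
up to $O(c^5)$. Their sum agrees.

\paragraph{Pure $U(1)$ theory.} Here $\CZ=e^{\L/\e_1\e}$, so $\CF^{(2)}$ must vanish. We have $e^{V_0}=\L w$, $V_1=-1/(x+1)$, $V_2=\frac12V_1^2$ and $k_1(0)=-1$. With $f=k_0w=\frac1{x+2}-\frac1{x-1}$, the solution of \eqref{TBA} gives, up to higher powers of $\L$,
\begin{align}
Y_0&=\L w+\L^2\big(wf+\tfrac12w^2\big),\qquad\D_j=\L w+\L^2\big(wf+2^{j-1}w^2\big),\notag\\
d&=2+\L\Big[f+\tfrac1{(x+2)^2}+\tfrac1{(x-1)^2}\Big],\notag\\
\tau&=V_1+\tfrac\L2\Big[\tfrac1{x^2}+\tfrac1{(x+1)^2}-\tfrac1{(x-1)^2}-\tfrac1{(x+2)^2}\Big],\\
d_\nabla&=\L\Big[\tfrac{k_0(x)}{x^2}+\tfrac{k_0(x+1)}{(x+1)^2}-w(x+1)-w(x-1)\Big].\notag
\end{align}
The eleven terms of \eqref{final}, in the order in which they are written, contribute
\begin{equation}
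\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccccccccccc}
\L&\frac12&0&0&\frac12&-1&\frac12&-\frac12&0&0&0&0\\
\L^2&-\frac5{16}&\frac1{24}&-\frac12&-\frac{47}{16}&\frac92&-\frac{11}4&\frac12&\frac32&0&-\frac14&\frac5{24}
\end{array}
\end{equation}
Both rows add up to zero.

\end{document}
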